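\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\sd}{\mathrm{sd}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\rank}{\mathrm{rank}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}

\title{Shrunk subspaces and singularity of matrix Lie algebras\\
by dimension counting and local search}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ivanyos, Mittal and Qiao (\emph{ITCS} 2022) proved that a complex matrix Lie
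algebra has a shrunk subspace exactly when it has a trivial composition factor,
and that its singularity can be tested in deterministic polynomial time. Their
proofs go through Lie groups and Cartan subalgebras.

We give simpler proofs of both theorems. The first follows from the
rank--nullity formula, and so holds over every field. The second follows from a
local search that changes two coordinates at a time to increase the number of
non-zero eigenvalues. We also note that their third theorem, on linear kernel
vectors, follows in a stronger form from an identity of Bre\v{s}ar and Zhao
(\emph{J. Lie Theory} 2018), and we include a short proof of that identity.
\end{abstract}

\section{Introduction}

\subsection{Background and motivations}

\paragraph{Matrix spaces.} Write $\M(n,\F)$ for the $n\times n$ matrices over a
field $\F$, where $n\geq 1$. A \emph{matrix space} is a linear subspace
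$\cB\leq\M(n,\F)$. It is \emph{singular} if none of its elements is invertible.
The \emph{symbolic determinant identity testing} (SDIT) problem is to decide,
from a basis of $\cB$, whether $\cB$ is singular. Derandomizing SDIT in general
would yield circuit lower bounds \cite{KI04}.

\paragraph{Shrunk subspaces.} For $U\leq\F^n$, let $\cB(U)$ be the span of the
vectors $Bu$ with $B\in\cB$ and $u\in U$, and put
\[
\sd(U)=\dim U-\dim\cB(U).
\]
The subspace $U$ is \emph{shrunk} if $\sd(U)>0$, and the \emph{non-commutative
rank} of $\cB$ is $n-\max_U\sd(U)$. A shrunk subspace certifies singularity, and
its existence can be decided in deterministic polynomial time
\cite{GGOW20,IQS18}. Not every singular space has one, as the $3\times 3$
skew-symmetric matrices show \cite{Lov89}.

\paragraph{Matrix Lie algebras.} A matrix space $\cB$ is a \emph{matrix Lie
algebra} if it contains $[A,B]=AB-BA$ whenever it contains $A$ and $B$. A
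subspace $U$ is \emph{invariant} if $\cB(U)\leq U$, and $\cB$ is
\emph{irreducible} if no subspace other than $0$ and $\F^n$ is invariant. The
\emph{composition factors} of $\cB$ are its actions on the successive quotients
of a maximal chain of invariant subspaces; up to isomorphism and order, they do
not depend on the chain. The zero action on a one-dimensional space is called
\emph{trivial}.

Ivanyos, Mittal and Qiao \cite{IMQ22} showed that non-trivial irreducible matrix
Lie algebras over $\C$ never have shrunk subspaces, and that SDIT is nevertheless
tractable for them. These two theorems form the main result of their paper. Our
aim is to prove them, in full generality, with much less machinery.

\subsection{Our results}

\paragraph{Shrunk subspaces.} The case $\F=\C$ of the following statement is
\cite[Theorem 1.2]{IMQ22}.

\begin{theorem}\label{thm:shrunk}
Over any field $\F$, a matrix Lie algebra $\cB\leq\M(n,\F)$ has a shrunk subspace
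if and only if it has a trivial composition factor. In particular, a non-trivial
irreducible matrix Lie algebra has no shrunk subspace.
\end{theorem}

The proof in \cite{IMQ22} uses supermodularity of $\sd$ to single out a canonical
shrunk subspace. It shows this subspace to be invariant by passing to a Lie group
and differentiating, and then treats reducible algebras by a separate induction
on diagonal blocks. An independent representation-theoretic proof by Derksen and
Makam is reported there; we have not seen it.

From \cite{IMQ22} we keep the choice of subspace and the plan of proving it
invariant. All the steps just listed are replaced by one dimension count
(Lemma~\ref{lem:invariant}). That count is a linear-algebra relative of the
known argument that derivations preserve Harder--Narasimhan filtrations; see
\cite[Section 1.3]{HL10}.

\paragraph{Singularity testing.} For a square matrix $M$ over $\C$, let $r(M)$ be
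the number of its non-zero eigenvalues, counted with algebraic multiplicity. The
last sentence of the next statement is \cite[Theorem 1.3]{IMQ22}, with the same
model of computation (see Section~\ref{sec:sdit}).

\begin{theorem}\label{thm:sdit}
Given a basis of a matrix Lie algebra $\cB\leq\M(n,\C)$, an element of $\cB$
maximizing $r$ can be found in deterministic polynomial time. In particular,
SDIT for matrix Lie algebras over $\C$ is in deterministic polynomial time.
\end{theorem}

The algorithm of \cite{IMQ22} calls the procedure of de Graaf, Ivanyos and
R\'onyai \cite{GIR96} to compute a Cartan subalgebra, and evaluates the
determinant on a hitting set there. Its analysis needs the theory of regular
elements, the conjugacy of Cartan subalgebras, and Lie's theorem. Our algorithm is
a single greedy loop that only computes ranks of matrices. Its analysis uses no
Cartan subalgebras, and quotes from Lie theory only the two textbook facts in
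Appendix~\ref{app:facts}.

Several ingredients have precedents. Improving an element by shrinking a
generalized null space is the strategy of \cite{GIR96}, there for the adjoint
action. The use of the trace form to find a non-nilpotent element among sums of
two basis elements appears in \cite{Gra00}. The map in
Lemma~\ref{lem:conjugate} is adapted from the classical proof of the conjugacy
theorem \cite[Chapter III]{Ser01}. Greedy changes of a bounded number of
coordinates were used by Bl\"aser, Jindal and Pandey \cite{BJP18} to approximate
the maximum rank of a general matrix space. What we add is that, for the function
$r$ on a Lie algebra, changing two coordinates at a time reaches the exact
optimum (Lemma~\ref{lem:local}).

\paragraph{Linear kernel vectors.} As in \cite[Section 5]{IMQ22}, a \emph{linear
kernel vector} of $\cB$ is a non-zero linear map $\psi:\cB\to\F^n$ with
$x\psi(x)=0$ for all $x\in\cB$. The \emph{adjoint representation} is the action
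of $\cB$ on itself by $\ad_x(y)=[x,y]$.

\begin{theorem}\label{thm:kernel}
Let $\F$ have characteristic different from $2$, and let $\cB\leq\M(n,\F)$ be a
non-trivial irreducible matrix Lie algebra. Then $\cB$ has a linear kernel vector
if and only if $\cB$ is simple and its action on $\F^n$ is isomorphic to the
adjoint representation.
\end{theorem}

This contains \cite[Theorem 1.5]{IMQ22},\footnote{That statement also counts the
trivial algebra as having a linear kernel vector, which is a matter of
convention.} where $\cB$ is semisimple and $\F$ is algebraically closed of
characteristic not $2$ or $3$. The proof there relies on generating semisimple
Lie algebras by two elements. The core of Theorem~\ref{thm:kernel} is, however,
an earlier result of Bre\v{s}ar and Zhao \cite[Lemma 3.1 and Theorem 3.2]{BZ18}
on commuting linear maps. We include a full proof so that all three theorems of
\cite{IMQ22} are covered. The argument is that of \cite{BZ18}, with one step
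shortened.

\subsection{Open questions}

Theorem~\ref{thm:sdit} is confined to characteristic zero, and the question in
\cite{IMQ22} about SDIT for matrix Lie algebras in positive characteristic is not
settled here. One may also ask which irreducible matrix Lie algebras have linear
kernel vectors in characteristic $2$.

\paragraph{The structure of the paper.} Sections~\ref{sec:shrunk},
\ref{sec:sdit} and~\ref{sec:kernel} prove Theorems~\ref{thm:shrunk},
\ref{thm:sdit} and~\ref{thm:kernel}, respectively. They are independent of one
another, and use no result of \cite{IMQ22}.

\section{Shrunk subspaces of matrix Lie algebras over any field}
\label{sec:shrunk}

\begin{lemma}\label{lem:invariant}
Let $\cB\leq\M(n,\F)$ be a matrix Lie algebra. Among the subspaces maximizing
$\sd$, let $U$ have the least dimension. Then $U$ is invariant.
\end{lemma}

\begin{proof}
Fix $X\in\cB$. For $S\leq\F^n$, put
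\[
S^+=S+X(S),\qquad S^-=\{s\in S: Xs\in S\}.
\]
The map $S\to S^+/S$ induced by $X$ is onto and has kernel $S^-$, so
\begin{equation}\label{eq:count}
\dim S^++\dim S^-=2\dim S.
\end{equation}

Let $W=\cB(U)$. For $B\in\cB$ and $u\in U$ we have $Bu\in W$ and, since
$[B,X]\in\cB$,
\[
B(Xu)\equiv X(Bu)\pmod W.
\]
The right side lies in $W^+$, so $\cB(U^+)\leq W^+$. If $u\in U^-$, then the left
side lies in $W$, so $\cB(U^-)\leq W^-$. Applying \eqref{eq:count} to $U$ and to
$W$ now gives
\[
\sd(U^+)+\sd(U^-)\geq 2\dim U-2\dim W=2\,\sd(U).
\]
As $\sd(U)$ is the maximum, both terms on the left equal $\sd(U)$. Since
$U^-\leq U$, the choice of $U$ forces $U^-=U$, that is, $X(U)\leq U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:shrunk}]
If $U/H$ is a trivial composition factor, then $\cB(U)\leq H<U$, so $U$ is
shrunk.

Conversely, suppose that a shrunk subspace exists. Then the subspace $U$ of
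Lemma~\ref{lem:invariant} is both shrunk and invariant, so $\cB(U)$ is a proper
subspace of $U$. Any hyperplane $H$ of $U$ containing $\cB(U)$ is invariant, and
$\cB$ acts as zero on $U/H$. Extending $H<U$ to a maximal chain of invariant
subspaces exhibits $U/H$ as a trivial composition factor.

Finally, an irreducible algebra is its own only composition factor.
\end{proof}

\section{SDIT for matrix Lie algebras over $\C$ by local search}
\label{sec:sdit}

Throughout this section, $\cB\leq\M(n,\C)$ is a matrix Lie algebra with basis
$B_1,\dots,B_m$. We use two elementary properties of $r$ on $\M(n,\C)$. First,
$r(M)=\rank(M^n)$. Second, $r(M)\leq k$ if and only if $\lambda^{n-k}$ divides
$\det(\lambda I-M)$. Thus the condition $r(M)\leq k$ is the vanishing of certain
polynomials of degree at most $n$ in the entries of $M$.

\paragraph{Computation model.} As in \cite{GIR96,IMQ22}, the entries of the $B_i$
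lie in a number field, specified by the minimal polynomial of a generator over
$\Q$. Matrix products and ranks over such a field are computable in time
polynomial in the bit size of the input.

\subsection{Conjugating into a stabilizer}

For $A\in\cB$, put
\[
N=\ker(A^n),\qquad \cL=\{Z\in\cB: Z(N)\leq N\}.
\]
Then $\cL$ is a matrix Lie algebra containing $A$. The matrix $A$ is nilpotent on
$N$ and invertible on $\C^n/N$, so $r(A)=\dim(\C^n/N)$.

\begin{lemma}\label{lem:conjugate}
There are an open neighbourhood $\Omega$ of $A$ in $\cB$ and a holomorphic map
$\pi:\Omega\to\cL$ such that $\pi(M)$ is similar to $M$ for all $M\in\Omega$, and
$\pi(Z)=Z$ for all $Z\in\cL\cap\Omega$.
\end{lemma}

\begin{proof}
We first show that $Y\in\cB$ and $[A,Y]\in\cL$ imply $Y\in\cL$. For every
$v\in N$ we have $AYv\equiv YAv\pmod N$. Iterating gives
$A^nYv\equiv YA^nv=0\pmod N$. As $A$ is invertible on $\C^n/N$, we get $Yv\in N$.

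Now choose a linear complement $\cC$ of $\cL$ in $\cB$, and consider
\[
\Phi:\cC\times\cL\to\cB,\qquad
\Phi(Y,Z)=e^YZe^{-Y}=\sum_{k\geq0}\frac{\ad_Y^k(Z)}{k!}.
\]
Its derivative at $(0,A)$ is $(Y,Z)\mapsto[Y,A]+Z$. This is injective by the
previous paragraph, and hence bijective by comparing dimensions. By the inverse
function theorem, $\Phi$ has a holomorphic local inverse sending $A$ to $(0,A)$.
Let $\pi$ be its second component. Since $\Phi(0,Z)=Z$, both requirements hold on
a small enough neighbourhood of $A$.
\end{proof}

\subsection{Local maxima are global}

\begin{lemma}\label{lem:local}
Suppose that $A\in\cB$ satisfies $r(A+sB_i+tB_j)\leq r(A)$ for all $i,j$ and all
$s,t\in\C$. Then $r(M)\leq r(A)$ for all $M\in\cB$.
\end{lemma}

\begin{proof}
We may assume $N\neq0$, since otherwise $r(A)=n$. Take $\pi$ and $\Omega$ from
Lemma~\ref{lem:conjugate}, and shrink $\Omega$ so that every $\pi(M)$ is, like
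$A$, invertible on $\C^n/N$. Let $\cK=\{Z|_N:Z\in\cL\}$, a Lie algebra of
operators on $N$, and define $\tau:\Omega\to\cK$ by $\tau(M)=\pi(M)|_N$. Counting
the non-zero eigenvalues of $\pi(M)$ on $\C^n/N$ and on $N$ gives
\begin{equation}\label{eq:split}
r(M)=r(A)+r(\tau(M))\qquad(M\in\Omega).
\end{equation}

\emph{Claim: if a polynomial function $q$ on $\cK$ of degree at most $2$ vanishes
on the nilpotent elements of $\cK$, then $q=0$.}

By the hypothesis and \eqref{eq:split}, $\tau(M)$ is nilpotent whenever
$M\in\Omega$ has the form $A+sB_i+tB_j$. So the holomorphic function $q\circ\tau$
vanishes at all these points. A partial derivative of order at most $2$ involves
at most two of the directions $B_1,\dots,B_m$. Hence the Taylor expansion of
$q\circ\tau$ at $A$ has no terms of degree $0$, $1$ or $2$. But on
$\cL\cap\Omega$ this function equals $Z\mapsto q(Z|_N)$, a polynomial of degree
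at most $2$. That polynomial is therefore zero, which proves the claim.

Apply the claim to $q(X)=\tr(X^2)$. Polarizing, we get $\tr(XY)=0$ for all
$X,Y\in\cK$. By Theorems~\ref{thm:cartan} and~\ref{thm:lie}, $\cK$ is upper
triangular in some basis of $N$. Now apply the claim to each diagonal entry, which
is a linear function on $\cK$. It follows that every element of $\cK$ is
nilpotent.

By \eqref{eq:split}, the polynomial condition $r(M)\leq r(A)$ holds on the
non-empty open set $\Omega$. Hence it holds on all of $\cB$.
\end{proof}

\subsection{The algorithm}

\begin{description}
\item[Input:] A basis $B_1,\dots,B_m$ of a matrix Lie algebra
$\cB\leq\M(n,\C)$.
\item[Output:] A matrix maximizing $r$ on $\cB$, and whether $\cB$ is singular.
\item[Algorithm:]\leavevmode
\begin{enumerate}
\item Set $A=0$.
\item While there are $i,j\in\{1,\dots,m\}$ and $s,t\in\{0,\dots,n\}$ with
$r(A+sB_i+tB_j)>r(A)$, replace $A$ by $A+sB_i+tB_j$.
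\item Return $A$, and declare $\cB$ singular exactly when $r(A)<n$.
\end{enumerate}
\end{description}

\begin{proof}[Proof of Theorem~\ref{thm:sdit}]
Each replacement increases $r(A)$, so there are at most $n$ replacements. The
algorithm thus evaluates $r(M)=\rank(M^n)$ for $O(m^2n^3)$ matrices $M$. Each of
them is a combination of the $B_i$ with integer coefficients between $0$ and
$2n(n+1)$, so the running time is polynomial.

Consider the final $A$, and fix $i,j$. The condition $r(A+sB_i+tB_j)\leq r(A)$ is
the vanishing of polynomials of degree at most $n$ in $s,t$. It holds on the grid
$\{0,\dots,n\}^2$, and hence on $\C^2$. By Lemma~\ref{lem:local}, $A$ maximizes
$r$ on $\cB$. Since $r(M)=n$ exactly when $M$ is invertible, the answer is
correct.
\end{proof}

\begin{remark}
Changing one coordinate at a time would not suffice. The traceless $2\times2$
matrices form a non-singular Lie algebra with a basis of nilpotent matrices,
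\[
\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad
\begin{pmatrix}0&0\\1&0\end{pmatrix},\qquad
\begin{pmatrix}1&1\\-1&-1\end{pmatrix},
\]
and such a search would never leave $A=0$.
\end{remark}

\section{Linear kernel vectors and the Bre\v{s}ar--Zhao identity}
\label{sec:kernel}

In this section $\F$ has characteristic different from $2$. The following lemma
and the plan of its proof are from \cite{BZ18}. The only change is that a
symmetry argument replaces a specialization and two linearizations in the
derivation of \eqref{eq:swap}.

\begin{lemma}\label{lem:BZ}
Let $\psi$ be a linear kernel vector of a matrix Lie algebra $\cB$. For all
$a,b,x,y,z\in\cB$,
\[
[a,b]\,z\,\bigl(x\psi(y)-\psi([x,y])\bigr)=0.
\]
\end{lemma}

\begin{proof}
Put $\omega(x,y)=x\psi(y)$. Polarizing $x\psi(x)=0$ shows that
$\omega(x,y)=-\omega(y,x)$. Consequently
$y\psi([z,w])=-[z,w]\psi(y)=z\,\omega(y,w)-w\,\omega(y,z)$, and so
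\[
\omega([x,y],[z,w])
=xz\,\omega(y,w)-xw\,\omega(y,z)-yz\,\omega(x,w)+yw\,\omega(x,z).
\]
Add to this the same equation with $(x,y)$ and $(z,w)$ exchanged. The left sides
cancel, and we obtain
\[
f(x,z,y,w)=f(x,w,y,z),\quad\text{where}\quad
f(a,b,c,d)=[a,b]\,\omega(c,d)+[c,d]\,\omega(a,b).
\]
Thus $f$ is symmetric in its second and fourth arguments. By definition it is
skew in its third and fourth. A cyclic shift of the last three arguments
therefore changes the sign of $f$, and three shifts give $f=-f$. Hence
\begin{equation}\label{eq:swap}
[a,b]\,\omega(c,d)=-[c,d]\,\omega(a,b).
\end{equation}

Let $J=\omega([x,y],z)+\omega([y,z],x)+\omega([z,x],y)$. By \eqref{eq:swap} and
the Jacobi identity, $[a,b]J=0$. On the other hand,
$\omega([x,y],z)=xy\psi(z)+yz\psi(x)$. Summing cyclically,
\begin{align*}
J&=2\bigl(zx\psi(y)+xy\psi(z)+yz\psi(x)\bigr)\\
&=2\bigl(zx\psi(y)+\omega([x,y],z)\bigr)
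=2z\bigl(x\psi(y)-\psi([x,y])\bigr).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kernel}]
An isomorphism $\psi$ from the adjoint representation to $\F^n$ satisfies
$x\psi(x)=\psi([x,x])=0$, so it is a linear kernel vector.

Conversely, let $\psi$ be a linear kernel vector, and choose $x$ with
$\psi(x)\neq0$. The kernel of $x$ is non-zero and proper, hence not invariant. So
$\cB$ is not abelian. The common kernel of the ideal $[\cB,\cB]$ is then a proper
invariant subspace, and hence is zero. In particular, the common kernel of $\cB$
is zero. Lemma~\ref{lem:BZ} now gives
\[
\psi([x,y])=x\psi(y)\qquad\text{for all }x,y\in\cB.
\]
Thus $\psi$ is a non-zero homomorphism from the adjoint representation to
$\F^n$, and it is onto by irreducibility. If $\psi(y)=0$, then
$y\psi(x)=-x\psi(y)=0$ for all $x$, so $y=0$. Hence $\psi$ is an isomorphism. The
adjoint representation is therefore irreducible, and the non-abelian algebra
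$\cB$ is simple.
\end{proof}

\appendix

\section{Two classical results on solvable Lie algebras}\label{app:facts}

A Lie algebra $\cK$ is \emph{solvable} if the sequence $\cK_0=\cK$,
$\cK_{i+1}=[\cK_i,\cK_i]$ reaches $0$. In both statements below, $\cK$ is a Lie
algebra of linear operators on a finite-dimensional complex vector space $N$.
They are used only in Lemma~\ref{lem:local}.

\begin{theorem}[{Cartan's criterion \cite[Section 4.3]{Hum72}}]\label{thm:cartan}
If $\tr(XY)=0$ for all $X,Y\in\cK$, then $\cK$ is solvable.
\end{theorem}

\begin{theorem}[{Lie's theorem \cite[Section 4.1]{Hum72}}]\label{thm:lie}
If $\cK$ is solvable, then $N$ has a basis in which every element of $\cK$ is
upper triangular.
\end{theorem}

\end{document}
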